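\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\rb}{\mathscr{B}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rk}{\mathscr{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vk}{\varkappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\spec}{\mathrm{Sp}}
\newcommand{\spe}{\mathrm{Sp_{ess}}}
\newcommand{\cbu}{C_{\mathrm b}^{\mathrm u}}
\newcommand{\cc}{C_{\mathrm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
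\numberwithin{equation}{section}

\title[Essential spectrum]{On the essential spectrum of elliptic
operators:\\ a short proof of Georgescu's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $A$ be an operator in a crossed product $\ca\rtimes\R^d$, where
  $\ca$ is a translation invariant unital $C^*$-algebra of bounded
  uniformly continuous functions containing $C_0(\R^d)$. Georgescu
  proved that the spectra of the localizations at infinity of $A$ make
  up exactly its essential spectrum. We give a short elementary proof.
  An inequality of Agmon type bounds $A-\lambda$ from below by its lower
  norms on balls of a given radius. Adding these inequalities for finitely
  many radii gives the Fredholm estimate. The compactness criterion and
  the Lindner--Seidel theorem on lower norms, on which the original proof
  rests, become corollaries.
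\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Elliptic algebra}\label{ss:ell}

We work in $L^2=L^2(X)$, where $X=\R^d$ and $d\geq1$. The letters $\rb$ and
$\rk$ stand for the bounded and the compact operators on this space.
Multiplication by a function $\varphi$ is written $\varphi(q)$, or just
$\varphi$, and $\psi(p)$ is the Fourier multiplier with symbol $\psi$. In
particular $(\e^{\rmi xp}u)(y)=u(y+x)$. The translates of a function and of
an operator are
\[
\tau_x\varphi=\varphi(\,\cdot+x),\qquad T_x=\e^{\rmi xp}T\e^{-\rmi xp}.
\]
We write $B_x(r)$ for the open ball with center $x$ and radius $r$, and
$1_K$ for the indicator function of a Borel set $K$.

A map $s\mapsto T(s)\in\rb$ is \emph{locally norm continuous} if
$s\mapsto T(s)\theta(q)$ is norm continuous for every $\theta\in C_0(X)$.
Local norm limits are defined in the same way. For such a map
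$s\mapsto T(s)1_K$ is norm continuous whenever $K$ is bounded. Hence the
map is strongly continuous if $\sup_s\|T(s)\|<\infty$.

The \emph{elliptic algebra} $\re$ consists of the $A\in\rb$ for which
$(\e^{\rmi ap}-1)A$, $(\e^{\rmi ap}-1)A^*$ and $[A,\e^{\rmi aq}]$ tend to
zero in norm as $a\to0$. Our purpose is to give a simple proof of the main
theorem of V.~Georgescu's paper \cite{G}. The case that is quickest to state
is the following \cite[Th.\ 1.1]{G}.

\begin{theorem}\label{th:ell}
  Let $A\in\re$. Along each ultrafilter $\omega$ on $X$ containing the
  complements of the bounded sets, the translates $A_x$ have a local norm
  limit $A_\omega$. The essential spectrum of $A$ is the union of the
  spectra of these limits.
\end{theorem}

The general statement is Theorem \ref{th:main}. The passage from it to
Theorem \ref{th:ell} is explained in the appendix.

\subsection{Algebras and characters}\label{ss:alg}

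Let $\cbu(X)$ be the $C^*$-algebra of bounded uniformly continuous
functions. We fix a translation invariant $C^*$-subalgebra $\ca$ with
\[
C_0(X)+\C\subset\ca\subset\cbu(X).
\]
The closed linear span in $\rb$ of the products $\varphi(q)\psi(p)$, with
$\varphi\in\ca$ and $\psi\in C_0(X)$, is a $C^*$-algebra%
\footnote{Indeed, this span contains the reversed products. By density we
  may take $\psi(p)=\int f(a)\e^{\rmi ap}\dd a$ with $f\in\cc(X)$. Then
  $\psi(p)\varphi(q)=\int f(a)(\tau_a\varphi)(q)\e^{\rmi ap}\dd a$, and on the
  support of $f$ the map $a\mapsto\tau_a\varphi\in\ca$ is a uniform limit of
  step functions.}
$\ra$. It is the usual realization of the crossed product $\ca\rtimes X$.

The characters of $\ca$, with the topology of pointwise convergence, form a
compact Hausdorff space $\sigma(\ca)$. Point evaluations embed $X$ in it as
a dense open subspace. The boundary $\ca^\dagger=\sigma(\ca)\setminus X$ is
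therefore compact and not empty. Compact subsets of $X$ are closed in
$\sigma(\ca)$, so $|x|\to\infty$ when $x\in X$ tends to a point of
$\ca^\dagger$.

\subsection{Localizations}\label{ss:loc}

For $\varphi\in\ca$ and $\chi\in\sigma(\ca)$ let $\tau_\chi\varphi$ be the
function $y\mapsto\chi(\tau_y\varphi)$. For $\chi\in X$ this is the ordinary
translate. The next proposition defines the corresponding translates of
operators and lists what we need to know about them. It is well known
\cite{GI,G}; we prove it in Section \ref{s:loc} for completeness.

\begin{proposition}\label{pr:loc}
  For $A\in\ra$ the map $x\mapsto A_x$ has a unique locally norm continuous
  extension $\sigma(\ca)\ni\chi\mapsto A_\chi\in\rb$. For each $\chi$ the map
  $A\mapsto A_\chi$ is a linear contraction which sends $\varphi(q)\psi(p)$
  to $(\tau_\chi\varphi)(q)\psi(p)$. Moreover:
  \begin{enumerate}
  \item[(a)] $(A^*)_\chi=(A_\chi)^*$;
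  \item[(b)] $A_\chi1_K$ and $1_KA_\chi$ are compact if $K\subset X$ is bounded;
  \item[(c)] $\|[A,\e^{\rmi kq}]\|\to0$ as $k\to0$.
  \end{enumerate}
\end{proposition}

Thus the $A_\chi$ are the operators of \cite[\S1.3]{G}. Those with
$\chi\in\ca^\dagger$ are the \emph{localizations at infinity}, or limit
operators, of $A$. If $S=A-\lambda$ with $\lambda\in\C$, we put
$S_\chi=A_\chi-\lambda$.

\subsection{Fredholm operators}\label{ss:fred}

The \emph{lower norm} of $T\in\rb$ is $\nu(T)=\inf_{\|u\|=1}\|Tu\|$, and $T$
is invertible exactly when $\nu(T)>0$ and $\nu(T^*)>0$. We call $T$
\emph{left Fredholm} if it has closed range and finite dimensional kernel.
So $T$ is Fredholm exactly when $T$ and $T^*$ are left Fredholm. The
spectrum $\spec(T)$ and the essential spectrum $\spe(T)$ are the sets of
$\lambda$ for which $T-\lambda$ fails to be invertible, respectively
Fredholm.

We use the classical fact that $T$ is left Fredholm if and only if there are
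$C>0$ and $L\in\rk$ such that
\begin{equation}\label{eq:fred}
\|u\|\leq C\|Tu\|+\|Lu\|\qquad\forall u\in L^2 .
\end{equation}
For necessity, let $L$ be the orthogonal projection onto $\ker T$. For
sufficiency, note that $L$ has norm at most $1/2$ on some closed subspace of
finite codimension, and that $T$ is bounded below on this subspace.

\subsection{Main result}\label{ss:main}

We prove \cite[Th.\ 1.6]{G} under its original hypotheses. In particular
$\ca$ need not be separable, $A$ need not be normal, and no closure is taken.

\begin{theorem}\label{th:main}
  Every $A\in\ra$ satisfies
  \begin{equation}\label{eq:main}
  \spe(A)=\bigcup_{\vk\in\ca^\dagger}\spec(A_\vk).
  \end{equation}
\end{theorem}

Here is the argument for the difficult inclusion. Suppose that all the
localizations at infinity of $S=A-\lambda$ are invertible. Let $g_r(x)$ be the
lower norm of $S$ on the functions supported in $B_x(r)$. A partition of unity
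gives $\|g_{r_n}u\|\leq\|Su\|+2^{-n}\|u\|$ for suitable radii $r_n$. The
functions $g_{r_n}$ extend continuously to $\sigma(\ca)$, and \emph{the series
$\sum_ng_{r_n}$ diverges at each $\vk\in\ca^\dagger$}, since there every term
is at least $\nu(S_\vk)>0$. By compactness some partial sum, with $N$ terms
say, exceeds $2$ outside a compact set $K\subset X$. The errors add up to less
than $1$. Hence $\|u\|\leq N\|Su\|+2\|1_Ku\|$, from which \eqref{eq:fred}
follows at once.

Let us compare this with earlier work. For normal $A$, and with the closure of
the union, the formula is due to V.~Georgescu and A.~Iftimovici \cite{GI}.
Y.~Last and B.~Simon \cite{LaS} obtained results of that form by a trial
function argument. For band-dominated operators on $\Z^d$, the theory of
V.~Rabinovich, S.~Roch and B.~Silbermann \cite{RRS} gives Fredholmness when the
limit operators have uniformly bounded inverses. The difficulty is to remove
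the uniformity. This was first done for special classes, such as the Wiener
algebra (see \cite{RRS,CL}), and then in general by M.~Lindner and M.~Seidel
\cite{LS}. Their method was carried over to metric spaces in \cite{SW,HS}.

The proof in \cite{G} follows \cite{LS,SW} and has three parts. First, an
operator whose localizations at infinity vanish is shown to be compact. This
embeds $\ra/\rk$ in a product of $C^*$-algebras and yields the criterion with
uniform bounds. Next, metric sparsification is used to approximate lower norms
by means of functions with small support, uniformly over all open sets and all
localizations. Finally, an induction through nested balls recenters a
minimizing sequence of localizations, so that a subsequence converges to one
which realizes $\inf_\vk\nu(S_\vk)$. In our proof the first part is absent, the
second is replaced by one inequality for $S$ itself (Lemma \ref{lm:agmon}), and
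the third by a finite sum (Lemma \ref{lm:sum}).

There is also a route through groupoid $C^*$-algebras, developed by R.~Exel
\cite{E}, V.~Nistor and N.~Prudhon \cite{NP}, and K.~Austin and J.~Zhang
\cite{AZ}. It depends on an Effros--Hahn theorem describing the primitive
ideals and, for nonseparable algebras, on an approximation by second countable
groupoids. We need no information about ideals or representations of $\ra$.

\begin{remark}\label{re:credit}
  Several ingredients of the proof are borrowed. Lemma \ref{lm:agmon} is an
  analogue for lower norms of an inequality of S.~Agmon \cite[Ch.\ 2]{A}, which
  bounds a second order elliptic operator from below, up to $\veps$, by the
  bottom of its Dirichlet spectrum in $B_x(r)$, viewed as a function of $x$.
  Averaging a commutator estimate over the translates of one cutoff is the
  technique of \cite[\S2]{LaS}, of the second proof of \cite[Prop.\ 6]{LS}, and
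  of \cite{CCL,CLS}. There the average serves to select one good translate,
  whereas we keep the dependence on $x$, as Agmon does. Averages of conjugates
  by $\e^{\rmi kq}$, related to our use of Plancherel's theorem, occur in
  \cite[Lem.\ 2.3]{G}. The continuity of restricted lower norms and the choice of
  a sequence of scales with summable errors come from \cite{LS}. The step that
  we believe to be new is the addition of the inequalities in
  Lemma \ref{lm:sum}.
\end{remark}

\section{Proof of Proposition \ref{pr:loc}.}\label{s:loc}

Uniqueness follows from the density of $X$ in $\sigma(\ca)$.

Let $\varphi\in\ca$. The functions $\tau_\chi\varphi$ are bounded by
$\|\varphi\|_\infty$, they obey the modulus of continuity of $\varphi$, and
their value at a given point is continuous in $\chi$. In an equicontinuous
family pointwise convergence is uniform on compact sets, so
$\chi\mapsto(\tau_\chi\varphi)(q)$ is bounded and strongly continuous. If
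$\psi,\theta\in C_0(X)$ then $\psi(p)\theta(q)$ is compact, because it is
Hilbert--Schmidt when $\psi,\theta\in\cc(X)$. Consequently
\[
\chi\mapsto(\tau_\chi\varphi)(q)\psi(p)\theta(q)
\]
is a norm continuous map into $\rk$.

For a finite sum $A=\sum_j\varphi_j(q)\psi_j(p)$ put
$A_\chi=\sum_j(\tau_\chi\varphi_j)(q)\psi_j(p)$. This is a strongly continuous
extension of $x\mapsto A_x$. Since $X$ is dense and $\|A_x\|=\|A\|$, it depends
only on $A$ and satisfies $\|A_\chi\|\leq\|A\|$. So $A\mapsto A_\chi$ extends to
a linear contraction on $\ra$. For each $A\in\ra$ the map
$\chi\mapsto A_\chi\theta(q)$ is then a uniform limit of norm continuous maps
into $\rk$, hence is such a map itself.

The two sides of (a) are weakly continuous in $\chi$ and agree on $X$, so they
are equal. Taking $\theta=1$ on $K$ shows that $A_\chi1_K$ is compact. By (a),
so is $1_KA_\chi=((A^*)_\chi1_K)^*$. It suffices to check (c) for
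$A=\varphi(q)\psi(p)$, and then
\[
\|[A,\e^{\rmi kq}]\|=\|\varphi(q)(\psi(p+k)-\psi(p))\|
\leq\|\varphi\|_\infty\|\tau_k\psi-\psi\|_\infty ,
\]
which tends to zero with $k$. \qed

\section{Proof of Theorem \ref{th:main}.}\label{s:proof}

Fix $S=A-\lambda$ with $A\in\ra$ and $\lambda\in\C$. For $r>0$ and
$\chi\in\sigma(\ca)$ define
\[
g_r(\chi)=\inf\{\|S_\chi v\|\mid v\in L^2(B_0(r)),\ \|v\|=1\}.
\]
Clearly $g_r(\chi)\geq\nu(S_\chi)$. The function $g_r$ is continuous on
$\sigma(\ca)$, because
\[
|g_r(\chi)-g_r(\chi')|\leq\|(A_\chi-A_{\chi'})1_{B_0(r)}\|.
\]
For $x\in X$ the unitary operator $\e^{\rmi xp}$ maps $L^2(B_x(r))$ onto
$L^2(B_0(r))$, whence
\begin{equation}\label{eq:ball}
g_r(x)\|v\|\leq\|Sv\|\qquad\forall v\in L^2(B_x(r)).
\end{equation}
Below, $g_ru$ is the product of $u$ with the restriction of $g_r$ to $X$.

\begin{lemma}\label{lm:agmon}
  For each $\veps>0$ there is $r>0$ such that
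  \begin{equation}\label{eq:agmon}
  \|g_ru\|\leq\|Su\|+\veps\|u\|\qquad\forall u\in L^2 .
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $\eta\in\cc^\infty(B_0(1/2))$ with $\int|\eta|^2=1$. Put
  $\theta(x)=r^{-d/2}\eta(x/r)$ and $\theta_y(x)=\theta(x-y)$. By Fubini's
  theorem,
  \begin{equation}\label{eq:unity}
  \int_X\|\theta_yv\|^2\dd y=\|v\|^2\qquad\forall v\in L^2 .
  \end{equation}
  If $\theta_y(x)\neq0$, then $\theta_yu$ vanishes outside
  $B_y(r/2)\subset B_x(r)$, and \eqref{eq:ball} gives
  $g_r(x)\|\theta_yu\|\leq\|S\theta_yu\|$. Therefore
  \[
  \|\theta_yg_ru\|
  \leq\sup_{x:\,\theta_y(x)\neq0}g_r(x)\,\|\theta_yu\|
  \leq\|S\theta_yu\|\leq\|\theta_ySu\|+\|[S,\theta_y]u\|.
  \]
  We take the $L^2$ norm with respect to $y$ and use \eqref{eq:unity} twice:
  \begin{equation}\label{eq:aver}
  \|g_ru\|\leq\|Su\|+\Big(\int_X\|[S,\theta_y]u\|^2\dd y\Big)^{1/2}.
  \end{equation}
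  To estimate the last term, write $\theta$ in terms of its unitary Fourier
  transform $\hat\theta(k)=r^{d/2}\hat\eta(rk)$. This gives
  \[
  [S,\theta_y]u=(2\pi)^{-d/2}\int_X\e^{-\rmi ky}\,
  \hat\theta(k)\,[A,\e^{\rmi kq}]u\dd k .
  \]
  By Plancherel's theorem for functions with values in a Hilbert space,
  \begin{align*}
  \int_X\|[S,\theta_y]u\|^2\dd y
  &=\int_X|\hat\theta(k)|^2\,\|[A,\e^{\rmi kq}]u\|^2\dd k\\
  &\leq\|u\|^2\int_X|\hat\eta(k)|^2\,\|[A,\e^{\rmi kq/r}]\|^2\dd k .
  \end{align*}
  The last integrand is at most $4\|A\|^2|\hat\eta(k)|^2$ and tends to zero as
  $r\to\infty$, by Proposition \ref{pr:loc}(c). So the last integral is less
  than $\veps^2$ for large $r$.
\end{proof}

\begin{lemma}\label{lm:sum}
  If $\nu(S_\vk)>0$ for each $\vk\in\ca^\dagger$, then there are an integer
  $N\geq1$ and a compact set $K\subset X$ such that
  \begin{equation}\label{eq:sum}
  \|u\|\leq N\|Su\|+2\|1_Ku\|\qquad\forall u\in L^2 .
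  \end{equation}
\end{lemma}

\begin{proof}
  Let $r_n$ be given by Lemma \ref{lm:agmon} for $\veps=2^{-n}$, and put
  $G_N=g_{r_1}+\dots+g_{r_N}$. Adding the inequalities \eqref{eq:agmon} we get
  \[
  \|G_Nu\|\leq N\|Su\|+\|u\|.
  \]
  The open sets $\{\chi\in\sigma(\ca)\mid G_N(\chi)>2\}$ increase with $N$. They
  cover $\ca^\dagger$, because $G_N(\vk)\geq N\nu(S_\vk)$. As $\ca^\dagger$ is
  compact, one of them contains it. The complement $K$ of this open set is a
  compact subset of $X$, and $2\leq G_N+2\cdot1_K$ on $X$. Hence
  \[
  2\|u\|\leq\|G_Nu\|+2\|1_Ku\|\leq N\|Su\|+\|u\|+2\|1_Ku\|. \qedhere
  \]
\end{proof}

\begin{proposition}\label{pr:left}
  $S$ is left Fredholm if and only if $\nu(S_\vk)>0$ for each
  $\vk\in\ca^\dagger$.
\end{proposition}

\begin{proof}
  Suppose that $S$ satisfies \eqref{eq:fred}. Replacing $u$ by
  $\e^{-\rmi xp}u$ we obtain
  \[
  \|u\|\leq C\|S_xu\|+\|L\e^{-\rmi xp}u\|\qquad\forall x\in X.
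  \]
  As $|x|\to\infty$ the vectors $\e^{-\rmi xp}u$ tend weakly to zero, so the
  last term tends to zero. Letting $x\to\vk\in\ca^\dagger$ we find
  $\|u\|\leq C\|S_\vk u\|$.

  Conversely, suppose that $\nu(S_\vk)>0$ for each $\vk$ in the nonempty set
  $\ca^\dagger$. By Proposition \ref{pr:loc}(b), $A_\vk$ is compact on the
  infinite dimensional space $L^2(B_0(1))$, so $\nu(A_\vk)=0$. Hence
  $\lambda\neq0$. Substituting $u=\lambda^{-1}(Au-Su)$ in the last term of
  \eqref{eq:sum} gives
  \[
  \|u\|\leq\big(N+2|\lambda|^{-1}\big)\|Su\|+2|\lambda|^{-1}\|1_KAu\|.
  \]
  Since $1_KA$ is compact, again by Proposition \ref{pr:loc}(b), this is an
  estimate of the form \eqref{eq:fred}.
\end{proof}

Now apply Proposition \ref{pr:left} to $S$ and to $S^*=A^*-\bar\lambda$, and use
Proposition \ref{pr:loc}(a). We see that $S$ is Fredholm if and only if
$\nu(S_\vk)>0$ and $\nu((S_\vk)^*)>0$ for each $\vk\in\ca^\dagger$, that is, if
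and only if each $A_\vk-\lambda$ is invertible. This proves Theorem
\ref{th:main}. \qed

\section{Applications.}\label{s:appl}

For applications of Theorem \ref{th:main} to differential operators we refer to
\cite[\S4]{G}. Here we record two by-products of the present approach.

\subsection{Essential norm and lower norms}

The two results from which Theorem \ref{th:main} is derived in \cite{G}, namely
the compactness criterion of Theorem 1.4 there and Lemma 3.5 there, can now be
read off from it. The versions for $\Z^d$ of the next statement are in
\cite{HLS} and \cite[Th.\ 8]{LS}.

\begin{corollary}\label{co:norm}
  If $S\in\ra+\C$, then $\inf_{\vk\in\ca^\dagger}\nu(S_\vk)$ is attained and
  \[
  \mathrm{dist}(S,\rk)=\max_{\vk\in\ca^\dagger}\|S_\vk\|.
  \]
  In particular, $S$ is compact exactly when all its localizations at infinity
  vanish.
\end{corollary}

\begin{proof}
  Multiplication is strongly continuous on bounded sets, so
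  $(S^*S)_\vk=(S_\vk)^*S_\vk$. By Theorem \ref{th:main}, the union of the sets
  $\spec((S_\vk)^*S_\vk)$ is the compact set $\spe(S^*S)$, so it has a least and
  a greatest element. The greatest is $\mathrm{dist}(S,\rk)^2$, by the
  $C^*$-identity in $\rb/\rk$. It remains to note that the least and greatest
  elements of $\spec((S_\vk)^*S_\vk)$ are $\nu(S_\vk)^2$ and $\|S_\vk\|^2$.
\end{proof}

\subsection{Weyl sequences}

Lemma \ref{lm:agmon} also tells where to find characters $\vk$ with
$\lambda\in\spec(A_\vk)$.

\begin{corollary}\label{co:weyl}
  Let $A\in\ra$ and $\lambda\in\C$. Let $u_j$ be unit vectors such that
  $\|(A-\lambda)u_j\|\to0$ and $\|1_Ku_j\|\to0$ for each compact $K\subset X$.
  Let $\mu$ be a weak$^*$ cluster point of the probability measures
  $|u_j(x)|^2\dd x$ on $\sigma(\ca)$. Then $\mu(\ca^\dagger)=1$, and
  $\lambda\in\spec(A_\vk)$ for $\mu$-almost every $\vk$.
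\end{corollary}

\begin{proof}
  The probability measure $\mu$ annihilates $\cc(X)$, so $\mu(X)=0$. Take
  $S=A-\lambda$ and let $r_n$ be given by Lemma \ref{lm:agmon} for
  $\veps=2^{-n}$. Since $g_{r_n}$ is continuous,
  \[
  \int g_{r_n}^2\dd\mu\leq\limsup_{j\to\infty}\|g_{r_n}u_j\|^2\leq4^{-n}.
  \]
  Thus $\sum_ng_{r_n}(\vk)^2<\infty$ for $\mu$-almost every $\vk$. For such $\vk$
  we have $\nu(S_\vk)\leq\inf_ng_{r_n}(\vk)=0$.
\end{proof}

\section{Appendix}\label{s:app}

We deduce Theorem \ref{th:ell} from Theorem \ref{th:main}. As in
\cite[\S1.2]{G}, we use the known identity $\re=\cbu(X)\rtimes X$
\cite{GI,G1}, which plays no part in the preceding sections.

Take $\ca=\cbu(X)$. An ultrafilter $\omega$ as in Theorem \ref{th:ell} converges
to a point $\vk$ of the compact space $\sigma(\ca)$. This point lies in
$\ca^\dagger$, since points of $X$ have bounded neighborhoods. By Proposition
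\ref{pr:loc}, the limit $A_\omega$ exists and equals $A_\vk$. Conversely, let
$\vk\in\ca^\dagger$. The traces on $X$ of its neighborhoods form a filter which
contains the complements of the bounded sets, and any ultrafilter refining it
converges to $\vk$. So the $A_\omega$ and the $A_\vk$ run over the same set of
operators, and Theorem \ref{th:ell} follows from \eqref{eq:main}.

\end{document}
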